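\documentclass[preprint]{elsarticle}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\meet}{\wedge}
\newcommand{\join}{\vee}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\RL}{\mathsf{RL}}
\newcommand{\vr}{\mathbb{V}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CIP}{\textsf{CIP}}
\newcommand{\DIP}{\textsf{DIP}}
\newcommand{\fle}{\mathbf{FL}_e}
\newcommand{\fleo}{\mathbf{FL}_{eo}}
\newcommand{\flew}{\mathbf{FL}_{ew}}
\newcommand{\rle}{\mathbf{RL}_e}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\journal{}

\begin{document}

\begin{frontmatter}
\title{Interpolation and the Rules of Weakening and Contraction}
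\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that continuum-many axiomatic extensions of the full Lambek calculus with exchange and weakening have the Craig interpolation property, and that the same is true when weakening is replaced by contraction and mingle. This answers two questions that had been posed for the weaker deductive interpolation property. More generally, for every set of simple structural rules, and both with and without a falsity constant, we determine how many extensions of the resulting commutative logic have each of the two properties. With the falsity constant, intuitionistic logic is the only consistent case in which there are fewer than continuum-many. We also show that both properties are undecidable for finitely axiomatized logics with exchange and weakening.
\end{abstract}
\end{frontmatter}

\section{Introduction}

This paper concerns the question of how common interpolation is among substructural logics. The model for all work on this question is Maksimova's theorem that exactly eight superintuitionistic logics, including the inconsistent one, have the Craig interpolation property (for short, \CIP), and that the same eight are the only ones with the deductive interpolation property (for short, \DIP) \cite{Mak77}. Similar classifications are now known for the normal extensions of $\m{S4}$ \cite{SV26} and for several families of substructural logics; see \cite{Fus25} for a survey. For instance, only countably many extensions of H\'ajek's basic logic have the \DIP\ \cite{FSBL}, and exactly sixty varieties of commutative idempotent semilinear residuated lattices do \cite{FMS}. On the other hand, Fussner and Santschi \cite{FS} used abelian groups to construct continuum-many extensions with the \DIP\ of the full Lambek calculus with exchange $\fle$, and also of linear logic. Their logics lack the \CIP, and they lie far from intuitionistic logic, validating neither weakening nor contraction. Whether a continuum with the \DIP\ survives the addition of weakening is recorded as an open problem in \cite[Section~7]{FSBL}. For contraction together with mingle, Fussner, Metcalfe, and Santschi leave open even whether the number is infinite \cite[Section~1]{FMS}. We show that in both cases there are continuum-many logics with the \CIP, and hence with the \DIP.

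These are instances of our main result (Theorem~\ref{t:main}), which covers all simple structural rules at once. We start from either $\fleo$, in which the constant $0$ implies every formula, or the $0$-free system $\rle$, and add any set of such rules that preserves consistency. Figure~\ref{fig:count} gives the number of axiomatic extensions of the resulting logic that have interpolation. Here a logic is called potent if it identifies $\alpha^n$ with $\alpha^{n+1}$ for some $n$. Thus, over $\fleo$, any relaxation of weakening or contraction to other simple rules raises the count from eight to the continuum. Without $0$, Maksimova's list for the \CIP\ persists exactly as long as weakening and potency do.

\begin{figure}[t]
\centering
\begin{tabular}{l|cc|cc}
 & \multicolumn{2}{c|}{over $\fleo$} & \multicolumn{2}{c}{over $\rle$}\\
The added rules yield & \CIP & \DIP & \CIP & \DIP\\ \hline
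weakening and contraction & $8$ & $8$ & $4$ & $4$\\
weakening and potency, but not contraction & $2^{\aleph_0}$ & $2^{\aleph_0}$ & $4$ & $2^{\aleph_0}$\\
weakening, but not potency & $2^{\aleph_0}$ & $2^{\aleph_0}$ & $2^{\aleph_0}$ & $2^{\aleph_0}$\\
no weakening & $2^{\aleph_0}$ & $2^{\aleph_0}$ & $2^{\aleph_0}$ & $2^{\aleph_0}$
\end{tabular}
\caption{The number of axiomatic extensions with interpolation. The first row is due to Maksimova.}
\label{fig:count}
\end{figure}

Maksimova also showed that it is decidable whether a finitely axiomatized superintuitionistic logic has interpolation; see \cite{GM05}. This too depends on contraction. We show in Theorem~\ref{t:undec} that the \CIP\ and the \DIP\ are undecidable over the calculus with exchange and weakening $\flew$, in analogy with Chagrov's theorem for extensions of provability logic \cite{Cha90}. Along the way we obtain continuum-many extensions of $\flew$ with uniform interpolation, and continuum-many extensions of classical linear logic with weakening that have the \DIP.

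Our methods are algebraic. In Sections~\ref{s:weak} and~\ref{s:contr} we follow Henson's strategy \cite{Hen72} of omitting an antichain of finite configurations that amalgamation cannot create, and we implement it by means of Day's doubling construction \cite{Day70}. The resulting algebras are potent, so this approach cannot give the \CIP\ for $0$-free logics with weakening. For those we construct in Section~\ref{s:free} a family of residuated lattices in which any given sequence of Lipschitz functions can be made term-definable, and then apply the Schauder--Tychonoff theorem to find a member that defines its own interpolants. Topological fixed points have been used to accommodate self-reference in \L{}ukasiewicz logic \cite{HPS00} and in computable analysis \cite{Mil04}, and our argument is indebted to that idea.

\section{Structural rules and algebraic logic}

We first fix terminology and collect the results on which we rely. For background on residuated lattices and on universal algebra, see \cite{GJKO07} and \cite{BS81}, respectively.

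\subsection{The logics and their algebraization}

A \emph{commutative residuated lattice} is an algebra $\langle A,\meet,\join,\cdot,\to,1\rangle$ with a lattice reduct and a commutative monoid reduct such that $xy\le z$ if and only if $y\le x\to z$. We write $\RL$ for the variety of these algebras and $\RL_0$ for the variety of their expansions by a constant $0$ denoting a least element. In the latter, $\neg x$ abbreviates $x\to0$. These varieties are the equivalent algebraic semantics of $\rle$ and $\fleo$, so their subvarieties correspond bijectively to the axiomatic extensions of these logics \cite{GO06}.

An algebra or variety is \emph{integral} if it satisfies $x\le1$, \emph{$n$-potent} if it satisfies $x^n\approx x^{n+1}$, \emph{potent} if it is $n$-potent for some $n\ge1$, and \emph{idempotent} if it is $1$-potent. Integrality corresponds to weakening, and idempotence to contraction together with mingle. The integral members of $\RL_0$ are the \emph{$\flew$-algebras}. The integral idempotent members of $\RL$ and $\RL_0$ are the Brouwerian algebras and the Heyting algebras.

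Both $\RL$ and $\RL_0$ are congruence distributive and congruence permutable, and have the congruence extension property. A congruence is determined by the elements below $1$ that it identifies with $1$. In the integral case, congruences correspond to \emph{filters}, i.e., upward closed submonoids. We write $\vr(\K)$ for the variety generated by $\K$. By J\'onsson's Lemma, its finitely subdirectly irreducible members belong to $\mathbb{HSP}_U(\K)$.

\subsection{Structural rules}

We call a subvariety of $\RL$ or $\RL_0$ \emph{structural} if it is defined, relative to that variety, by equations in the language $\{\join,\cdot,1\}$. By linearization (see \cite{GJ13}), such equations may be replaced by inequalities
\begin{equation}\label{e:simple}
x_1\cdots x_n\le m_1\join\dots\join m_k,
\end{equation}
where $k\ge1$, the variables $x_i$ are distinct, and each $m_j$ is a possibly empty product of variables. These correspond to the \emph{simple structural rules}: the conclusion is $\Gamma,\Pi_1,\dots,\Pi_n\Rightarrow\phi$, and the $j$th premise contains one copy of $\Pi_i$ for each occurrence of $x_i$ in $m_j$.

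For a non-trivial variety we may assume that only $x_1,\dots,x_n$ occur in \eqref{e:simple}. Indeed, let $m_j'$ be $m_j$ with all other variables deleted, and substitute $1\meet\bigwedge_j(m_j'\to z)$ for each of those variables. Every $m_j$ containing one of them is then below $z$, and we may take for $z$ the join of the remaining $m_j$. Some $m_j$ must remain, since $1\le z$ holds only in trivial algebras. An inequality \eqref{e:simple} in the variables $x_1,\dots,x_n$ will be called \emph{simple}.

\begin{lemma}\label{l:shape}
Let $\V$ be a subvariety of $\RL$ or $\RL_0$ that satisfies a simple inequality \eqref{e:simple}.
\begin{enumerate}
\item If $\V$ is not integral, then each $x_i$ occurs in some $m_j$.
\item If $\V$ is integral and not idempotent, then for each $i$ some $m_j$ contains $x_i$ at most once.
\item If $\V$ is integral and not potent, then whenever the $x_i$ are given real weights $w_i\ge0$, some $m_j$ has total weight at most $w_1+\dots+w_n$.
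\end{enumerate}
\end{lemma}

\begin{proof}
If the conclusion of (i) or (ii) fails for $x_i$, then substituting $1$ for the other variables gives $x_i\le1$ or $x_i\le x_i^2$, respectively. If the conclusion of (iii) fails, then it fails for rational weights, and so for integer weights. Substituting $x^{w_i}$ for $x_i$ then gives $x^w\le x^{w+1}$, where $w=\sum_iw_i$.
\end{proof}

We say that a simple inequality has \emph{type} (i), (ii), or (iii) if it satisfies the conclusion of the corresponding part of the lemma.

\subsection{Interpolation, amalgamation, and doubling}

Throughout, $\bar x,\bar y,\bar z$ are disjoint finite tuples of variables. A variety $\V$, or the corresponding logic, has the \CIP\ if whenever $\V\models\phi(\bar x,\bar y)\le\psi(\bar y,\bar z)$, there is a term $\delta(\bar y)$ such that $\V\models\phi\le\delta\le\psi$. The logic has the \DIP\ if whenever $\phi(\bar x,\bar y)\vdash\psi(\bar y,\bar z)$, there is $\delta(\bar y)$ such that $\phi\vdash\delta$ and $\delta\vdash\psi$. A class $\K$ has the \emph{amalgamation property} if any two embeddings $\m A\to\m B$ and $\m A\to\m C$ in $\K$ can be completed to a commuting square of embeddings in $\K$. For the logics considered here, the \CIP\ implies the \DIP, and the \DIP\ is equivalent to the amalgamation property of the corresponding variety \cite{GO06,CP99}.

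\begin{thm}[\cite{Mak77}; see also \cite{GM05}]\label{t:mak}
Counting the trivial variety, exactly eight varieties of Heyting algebras and exactly four varieties of Brouwerian algebras have the amalgamation property. All of them have the \CIP.
\end{thm}

The next statement follows from J\'onsson's Lemma and the transfer theorem of Fussner and Metcalfe. We count trivial algebras as finitely subdirectly irreducible.

\begin{thm}[\cite{FM24}]\label{t:FM}
Let $\K$ be a class of finitely subdirectly irreducible members of $\RL$ or $\RL_0$ such that $\mathbb{HSP}_U(\K)=\K$. If $\K$ has the amalgamation property, then so does $\vr(\K)$.
\end{thm}

For the \CIP\ we use a standard compactness argument, which lets us treat one pair of assignments at a time.

\begin{lemma}\label{l:local}
Let $\K$ be a non-empty subclass of $\RL$ or $\RL_0$ closed under ultraproducts, and let $\phi(\bar x,\bar y)$ and $\psi(\bar y,\bar z)$ be terms. Suppose that for any assignments $v,w$ into possibly different members of $\K$ there is a term $\delta(\bar y)$ with
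\begin{equation}\label{e:local}
v(\phi)\le v(\delta)\quad\text{and}\quad w(\delta)\le w(\psi).
\end{equation}
Then $\vr(\K)\models\phi\le\delta\le\psi$ for some term $\delta(\bar y)$.
\end{lemma}

\begin{proof}
Fix $v$. The conditions $\delta\not\le\psi$, where $\delta(\bar y)$ ranges over the terms with $v(\phi)\le v(\delta)$, are not jointly satisfiable in $\K$. By closure under ultraproducts, neither are some finitely many of them. The meet $\delta_v$ of the corresponding terms satisfies $v(\phi)\le v(\delta_v)$ and $\K\models\delta_v\le\psi$. Next, the conditions $\phi\not\le\delta_v$, as $v$ varies, are not jointly satisfiable in $\K$. Hence some finite join of the terms $\delta_v$ is as required.
\end{proof}

Let $\m L_1,\m L_2$ be lattices, possibly with further operations, that intersect in a common subalgebra $\m L_0$. A \emph{superamalgam} is a common extension of $\m L_1$ and $\m L_2$ in which any comparable $b\in L_1$ and $c\in L_2$ have an element of $L_0$ weakly between them. Superamalgams exist in the class of Boolean algebras (see \cite{GM05}) and, by J\'onsson's construction \cite{Jon56}, in the class of lattices.

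Given a lattice $\m D$ and $Q\subseteq D$, let $\m D[Q]$ be the poset obtained by replacing each $q\in Q$ by a two-element chain $q<q^+$. We put $d^+=d$ for $d\notin Q$ and define $\pi\colon D[Q]\to D$ by $\pi(d)=\pi(d^+)=d$. Elements with distinct images under $\pi$ are ordered as their images are. Then $\m D[Q]$ is a lattice, in which incomparable elements $x,y$ satisfy
\begin{equation}\label{e:double}
x\join y=\pi(x)\join^{\m D}\pi(y),\qquad x\meet y=(\pi(x)\meet^{\m D}\pi(y))^+.
\end{equation}
In particular, $\pi$ is a lattice homomorphism, and every sublattice of $\m D$ disjoint from $Q$ is a sublattice of $\m D[Q]$.

\section{Continuum-many extensions with weakening}\label{s:weak}

We construct $\flew$-algebras from Boolean algebras with a distinguished subset. A \emph{marked Boolean algebra} is a pair $(\m R,Q)$, where $\m R$ is a Boolean algebra with least element $0$ and greatest element $e\neq0$, and $Q\subseteq R\setminus\{0,e\}$. Let $\m A(\m R,Q)$ be the lattice $\m R[Q]$ with a new greatest element $1$, and with the multiplication that has unit $1$ and satisfies
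\[
x\cdot y=\pi(x)\meet^{\m R}\pi(y)\qquad\text{for }x,y\neq1.
\]
We extend $\pi$ by $\pi(1)=e$, so that $e\cdot x=\pi(x)\le x$ for all $x$.

\begin{lemma}\label{l:A}
Let $(\m R,Q)$ be a marked Boolean algebra and $\m A=\m A(\m R,Q)$.
\begin{enumerate}
\item $\m A$ is a $2$-potent $\flew$-algebra and $\pi\colon\m A\to\m R$ is a homomorphism.
\item $\m A$ is subdirectly irreducible and not Boolean, and its proper quotients are Boolean.
\item The subalgebras of $\m A$ are $\{0,1\}$ and the algebras $\m A(\m R_0,Q\cap R_0)$ for $\m R_0\le\m R$. Every isomorphism between algebras of the form $\m A(\m R,Q)$ is induced by an isomorphism of marked Boolean algebras.
\item $\m A$ satisfies every simple inequality of type \textup{(ii)}.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the multiplication is clearly commutative, associative, monotone, and $2$-potent. We have $x\to z=1$ if $x\le z$, and $1\to z=z$. In the remaining case, $xy\le z$ holds exactly when $y\ne1$ and $\pi(x)\meet^{\m R}\pi(y)\le\pi(z)$. Hence $x\to z=(\pi(x)\to^{\m R}\pi(z))^+$. These formulas also show that $\pi$ is a homomorphism.

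For (ii), we have $\neg\neg e=1\neq e$. The least non-trivial filter is $\{e,1\}$, and it corresponds to the kernel of $\pi$.

For (iii), a subalgebra with an element $x\notin\{0,1\}$ contains $x\join\neg x=e$. For $r\in R\setminus\{e\}$ we have $(r^+)^2=r$ and $\neg\neg r=r^+$, so the subalgebra is the preimage under $\pi$ of a subalgebra of $\m R$. The claim about isomorphisms holds because $R$ is the set of idempotents other than $1$, and $Q$ is the set of squares of non-idempotents.

For (iv), if at most one variable takes a value other than $1$, then \eqref{e:simple} holds by the definition of type (ii). Otherwise its left-hand side is an idempotent below the value of every variable, and so lies below every $m_j$.
\end{proof}

For $n\ge3$, an \emph{$n$-clique} in $(\m R,Q)$ is a partition of $e$ into non-zero elements $r_1,\dots,r_n$ of $\m R$ such that $r_i\join r_j\in Q$ whenever $i\ne j$. For $I\subseteq\{3,4,\dots\}$, let $\K_I$ consist of the isomorphic copies of the algebras $\m A(\m R,Q)$ such that $(\m R,Q)$ has no $n$-clique with $n\in I$. This condition is first-order and the construction commutes with ultraproducts, so $\K_I$ is closed under ultraproducts.

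\begin{lemma}\label{l:clique}
Let $(\m R_1,Q_1)$ and $(\m R_2,Q_2)$ have no $n$-cliques. Suppose that $\m R_1,\m R_2$ are subalgebras of a Boolean algebra $\m R$ and that $Q_1,Q_2$ agree on $R_1\cap R_2$. Then $(\m R,Q_1\cup Q_2)$ has no $n$-clique.
\end{lemma}

\begin{proof}
Suppose that $r_1,\dots,r_n$ is an $n$-clique. Each $r_i\join r_j$ with $i\neq j$ lies in $R_1$ or $R_2$. A graph or its complement is connected, so we may assume that the pairs $\{i,j\}$ with $r_i\join r_j\in R_1$ form a connected graph on $\{1,\dots,n\}$. Since $n\ge3$, for any two vertices some edge contains exactly one of them. Hence the elements corresponding to edges generate every $r_i$, and all $r_i$ lie in $R_1$. As $(Q_1\cup Q_2)\cap R_1=Q_1$, they form an $n$-clique in $(\m R_1,Q_1)$, a contradiction.
\end{proof}

\begin{prop}\label{p:ACIP}
For every $I\subseteq\{3,4,\dots\}$, the variety $\vr(\K_I)$ has the \CIP.
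\end{prop}

\begin{proof}
Suppose that $\K_I\models\phi(\bar x,\bar y)\le\psi(\bar y,\bar z)$. Let $\theta(\bar y)$ be the join of all terms obtained from $\phi$ by substituting $0$ or $1$ for each variable in $\bar x$. Then $\K_I\models\theta\le\psi$. Boolean algebras satisfy $\phi\cdot\neg\theta\approx0$, and $\pi^{-1}(0)=\{0\}$, so also $\K_I\models\phi\le\neg\neg\theta$. By Lemma~\ref{l:local}, it suffices to satisfy \eqref{e:local} for given assignments $v$ into $\m A(\m R_1,Q_1)\in\K_I$ and $w$ into $\m A(\m R_2,Q_2)\in\K_I$.

If $w$ maps $\bar y$ into $\{0,1\}$, then $w(\neg\neg\theta)=w(\theta)$, and we take $\delta=\neg\neg\theta$.

If some term $s(\bar y)$ has $v(s)=1$ and $w(s)\ne1$, we take $\delta=s\cdot\neg\neg\theta$. Then $v(\phi)\le v(\delta)$, and
\[
w(\delta)\le e\cdot w(\neg\neg\theta)=\pi(w(\theta))\le w(\theta)\le w(\psi).
\]

Suppose that neither case applies. Then $v(s)\mapsto w(s)$ is a well-defined homomorphism from the subalgebra generated by $v(\bar y)$ onto the subalgebra generated by $w(\bar y)$, and the latter is not Boolean. By Lemma~\ref{l:A}(ii) and (iii), this map is an isomorphism. We may therefore assume that $v(\bar y)=w(\bar y)$ generates $\m A_0=\m A(\m R_0,Q_0)$, where $R_0=R_1\cap R_2$ and $Q_0=Q_1\cap R_0=Q_2\cap R_0$.

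Let $\m R$ be a Boolean superamalgam of $\m R_1$ and $\m R_2$. By Lemma~\ref{l:clique}, the common extension $\m A(\m R,Q_1\cup Q_2)$ belongs to $\K_I$. Hence $b\le c$ holds in it, where $b=v(\phi)$ and $c=w(\psi)$. If neither $b$ nor $c$ lies in $A_0$, then $\pi(b),\pi(c)\notin R_0$. So there is $r\in R_0$ with $\pi(b)<r<\pi(c)$, and thus $b<r<c$. In all cases some element of $A_0$ lies between $b$ and $c$, and any term $\delta(\bar y)$ with this value satisfies \eqref{e:local}.
\end{proof}

A logic has \emph{uniform interpolation} if Craig interpolants can be chosen to depend only on $\phi$ and $\bar y$, and can also be chosen to depend only on $\psi$ and $\bar y$.

\begin{thm}\label{t:weak}
\begin{enumerate}
\item[]
\item The varieties $\vr(\K_I)$ are continuum-many locally finite varieties of $2$-potent $\flew$-algebras with the \CIP.
\item Continuum-many axiomatic extensions of $\flew$ have uniform interpolation.
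\end{enumerate}
\end{thm}

\begin{proof}
For $m\ge3$, let $\m R_m$ be the power set algebra of an $m$-element set and let $Q_m$ consist of the two-element subsets. A clique in $(\m R_m,Q_m)$ consists of singletons, so there is an $n$-clique if and only if $n=m$. By J\'onsson's Lemma and Lemma~\ref{l:A}, $\m A(\m R_m,Q_m)\in\vr(\K_I)$ if and only if $m\notin I$. The varieties are thus pairwise distinct. They are locally finite because a $k$-generated subalgebra of a member of $\K_I$ has at most $2\cdot2^{2^k}$ elements. With Proposition~\ref{p:ACIP}, this proves (i).

For (ii), there are only finitely many terms in $\bar y$ up to equivalence. The meet of those above $\phi$, and the join of those below $\psi$, are uniform interpolants.
\end{proof}

\section{Continuum-many extensions with contraction}\label{s:contr}

Our second construction starts from classes of lattices with superamalgams. For a prime $p\ge11$, let $\m F_p$ be the lattice of subspaces of $(\mathbb Z/p\mathbb Z)^4$. We refer to subspaces of dimension $1$, $2$, and $3$ as points, lines, and planes. A \emph{frame} is a set of five points, no four of them coplanar. We use the classical fact that, over a prime field, every frame generates the whole subspace lattice; see the treatment of nets of rationality in \cite{VY10}.

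\begin{lemma}\label{l:Fp}
Let $p,q\ge11$ be primes.
\begin{enumerate}
\item If $\m F_p$ embeds into $\m F_q$, then $p=q$.
\item If two sublattices of $\m F_p$ together contain all lines, then one of them is $\m F_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
An embedding as in (i) maps maximal chains to maximal chains. It therefore preserves dimension and maps frames to frames, so it is onto. Comparing cardinalities gives $p=q$.

For (ii), each point lies on at least three lines, and is thus the meet of two lines from the same sublattice. So one of the sublattices contains at least half of the points. A plane contains less than a fraction $1/p$ of all points, so four planes do not cover the points of this sublattice. We can therefore choose in it four non-coplanar points, and then a fifth outside the four planes that they span. These form a frame.
\end{proof}

For a set $P$ of primes $p\ge11$, let $\mathsf L_P$ be the class of bounded lattices, with bounds $\bot\ne\top$, that have no sublattice isomorphic to $\m F_p$ for $p\in P$. This class is closed under bounded sublattices and ultraproducts. By Lemma~\ref{l:Fp}(i), $\m F_p\in\mathsf L_P$ if and only if $p\notin P$.

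\begin{prop}\label{p:lat}
Any $\m L_1,\m L_2\in\mathsf L_P$ that intersect in a common bounded sublattice have a superamalgam in $\mathsf L_P$.
\end{prop}

\begin{proof}
Let $\m D$ be a superamalgam in the class of lattices. Passing to an interval, we may assume that its bounds are $\bot$ and $\top$. Then $\m L=\m D[D\setminus(L_1\cup L_2)]$ is again a superamalgam. Suppose that it has a sublattice $\m F\cong\m F_p$ with $p\in P$. Each line of $\m F$ is both a join and a meet of two incomparable elements, so by \eqref{e:double} it lies in $L_1\cup L_2$. Applying Lemma~\ref{l:Fp}(ii) to $F\cap L_1$ and $F\cap L_2$ gives $F\subseteq L_1$ or $F\subseteq L_2$, a contradiction.
\end{proof}

For $\m L\in\mathsf L_P$, let $\m B(\m L)$ be $\m L$ with a new least element $0$. We let $0$ be absorbing and put $x\cdot y=x\join y$ for $x,y\in L$, so that the unit $1$ is $\bot$. This is an idempotent commutative residuated lattice, with
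\[
0\to y=\top,\qquad x\to y=y\ \text{ if }0\ne x\le y,\qquad x\to y=0\ \text{ if }x\not\le y.
\]
We regard it as a member of either $\RL$ or $\RL_0$. It is simple, because $0$ is the only element strictly below $1$. A non-trivial subalgebra contains $0$, since $x\to1=0$ for $x>1$, and hence contains $\top=0\to0$. So the non-trivial subalgebras are the algebras $\m B(\m L_0)$ for bounded sublattices $\m L_0$ of $\m L$.

\begin{thm}\label{t:contr}
Each of $\RL$ and $\RL_0$ has continuum-many idempotent subvarieties with the \CIP. They satisfy every simple inequality of type \textup{(i)}.
\end{thm}

\begin{proof}
Let $\K$ consist of the isomorphic copies of the algebras $\m B(\m L)$ with $\m L\in\mathsf L_P$. This class is closed under ultraproducts. Suppose that $\K\models\phi(\bar x,\bar y)\le\psi(\bar y,\bar z)$, and let $v,w$ be assignments into members $\m B(\m L_1),\m B(\m L_2)$ of $\K$. Let $\m C_1,\m C_2$ be the subalgebras generated by $v(\bar y)$ and $w(\bar y)$. The pairs $(v(\delta),w(\delta))$, for terms $\delta(\bar y)$, form a subdirect product of $\m C_1$ and $\m C_2$. Each factor is simple or trivial. By congruence permutability, this subdirect product is either $\m C_1\times\m C_2$ or the graph of an isomorphism between non-trivial algebras.

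In the first case, \eqref{e:local} only requires an element of $C_1$ above $v(\phi)$ and an element of $C_2$ below $w(\psi)$. If $\m C_1$ is non-trivial, it contains $\top$. If it is trivial, then $0$ is not in the language and $v(\phi)\le\psi(1,\dots,1)=1$. Dually, either $0\in C_2$ or $1=\phi(1,\dots,1)\le w(\psi)$.

In the second case, we may assume that $v(\bar y)=w(\bar y)$ generates $\m B(\m L_0)$, where $L_0=L_1\cap L_2$. Let $\m L$ be the superamalgam given by Proposition~\ref{p:lat}. Then $v(\phi)\le w(\psi)$ in $\m B(\m L)\in\K$, so some element of $\m B(\m L_0)$ lies between these two values. This again gives \eqref{e:local}.

Hence $\vr(\K)$ has the \CIP\ by Lemma~\ref{l:local}. By J\'onsson's Lemma, it contains $\m B(\m F_p)$ if and only if $p\notin P$, so distinct sets $P$ give distinct varieties. Finally, if \eqref{e:simple} has type (i), then idempotence gives $x_1\cdots x_n=m_1\cdots m_k\le(\bigvee_jm_j)^k=\bigvee_jm_j$.
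\end{proof}

The same lattices also give integral algebras. Let $\m N(\m L)$ be $\m L$ with a new greatest element $1$ as unit, and with $x\cdot y=\bot$ for $x,y\in L$. This is a simple $2$-potent member of $\RL$, in which $x\to y=\top$ whenever $1\ne x\not\le y$. Its subalgebras are $\{1\}$, $\{\bot,1\}$, and the algebras $\m N(\m L_0)$ for bounded sublattices $\m L_0$ of $\m L$.

\begin{prop}\label{p:N}
Continuum-many integral $2$-potent subvarieties of $\RL$ have the amalgamation property and satisfy every simple inequality of type \textup{(ii)}.
\end{prop}

\begin{proof}
Let $\mathsf N_P$ be the class of algebras that embed into some $\m N(\m L)$ with $\m L\in\mathsf L_P$. Then $\mathbb{HSP}_U(\mathsf N_P)=\mathsf N_P$. Consider embeddings of $\m A$ into $\m B$ and $\m C$ in this class. A member with at most two elements embeds in exactly one way into any member at least as large. So if $\m B$ or $\m C$ has at most two elements, the larger of them is an amalgam. Otherwise we may enlarge $\m A$, if necessary, to the three-element algebra $\{\bot,\top,1\}$, and apply Proposition~\ref{p:lat}.

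Thus $\vr(\mathsf N_P)$ has the amalgamation property by Theorem~\ref{t:FM}. It contains $\m N(\m F_p)$ if and only if $p\notin P$. The inequalities are verified as in Lemma~\ref{l:A}(iv).
\end{proof}

Classical linear logic with weakening is algebraized by the integral \emph{girales} (see \cite{FS}). Up to term-equivalence, these are the $\flew$-algebras satisfying $\neg\neg x\approx x$ with an operation $!$ such that ${!1}=1$, ${!!x}={!x}\le x$, and ${!x}\cdot{!y}={!(x\meet y)}$.

\begin{cor}
Classical linear logic with weakening has continuum-many axiomatic extensions with the \DIP, and so does its multiplicative-additive fragment.
\end{cor}

\begin{proof}
The \emph{disconnected rotation} \cite{Jen03} of an integral $\m C\in\RL$ is obtained by placing an order-reversed copy $\{\neg c:c\in C\}$ below $C$ and setting $b\cdot\neg c=\neg(b\to c)$ and $\neg b\cdot\neg c=\neg1=0$. It is an $\flew$-algebra satisfying $\neg\neg x\approx x$, in which $C=\{x:\neg x<x\}$. Subalgebras, non-trivial quotients, ultraproducts, and embeddings of rotations are exactly those induced by the underlying algebras.

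The rotations of the members of $\mathsf N_P$ have linearly ordered congruence lattices. Together with the trivial algebras, they therefore satisfy the hypotheses of Theorem~\ref{t:FM}, and distinct sets $P$ again give distinct varieties. Setting ${!x}=x^2$ makes each of these rotations a girale without changing its term operations.
\end{proof}

\section{Continuum-many $0$-free extensions with weakening}\label{s:free}

The interpolants of Section~\ref{s:weak} were built using negation. The next result shows that no potent construction can do without it.

\begin{prop}\label{p:potent}
Every integral potent subvariety $\V$ of $\RL$ with the \CIP\ is idempotent.
\end{prop}

\begin{proof}
Let $n$ be least such that $\V$ is $n$-potent, and suppose that $n\ge2$. Put $e=y^n$ and $u_i=x_i\meet(x_i\to e)$. Then $u_i^2\le e$, so by the pigeonhole principle $\V$ satisfies
\[
u_1\cdots u_n\le(u_1\join\dots\join u_n)^n=(u_1\join\dots\join u_n)^{n+1}\le e.
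\]
Let $k\ge1$ be least such that $\V\models u_1\cdots u_k\le e$. If $k=1$, then substituting $y^{n-1}$ for $x_1$ gives $y^{n-1}\le y^n$, contrary to the choice of $n$. So $k\ge2$, and $u_1\le u_2\cdots u_k\to e$ has an interpolant $\delta(y)$.

Substituting $e$ for $y$ leaves $e$ and the $u_i$ unchanged modulo $\V$, so $\delta(e)$ is also an interpolant. Since $e$ is idempotent, $\{e,1\}$ is a subuniverse of the free algebra of $\V$. Hence $\V$ satisfies $\delta(e)\approx e$ or $\delta(e)\approx1$. The former gives $u_1\le e$ and the latter gives $u_2\cdots u_k\le e$, each contradicting the choice of $k$.
\end{proof}

In the rest of this section, $\le$, $\min$, and $\max$ refer to the coordinatewise order on real sequences and on tuples of sequences. The order of the residuated lattices that we construct is the \emph{reverse} of $\le$, and is written $\preceq$. All norms are supremum norms, and a real number is identified with the corresponding constant sequence.

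\subsection{A family of integral residuated lattices}

Put $\epsilon_0=0$ and $\epsilon_i=1/(2i)$ for $i\ge1$, and let
\[
S=\{a\in\ell^\infty(\N): a(0)\ge0\text{ and }|a(i)-a(0)|\le\epsilon_i\,a(0)\text{ for all }i\}.
\]
This is a closed convex cone that contains the non-negative constants and is closed under $\min$ and $\max$. Its closed bounded subsets are compact, since $\epsilon_i\to0$. Every $a\in S$ satisfies $\frac12a(0)\le a\le\frac32a(0)$. Above any $h\in\ell^\infty(\N)$ there is a least element $\lceil h\rceil$ of $S$, namely
\[
\lceil h\rceil(i)=\max(h(i),(1-\epsilon_i)s),\quad\text{where}\quad s=\sup_j\frac{\max(h(j),0)}{1+\epsilon_j}.
\]
The map $h\mapsto\lceil h\rceil$ is monotone and non-expansive. We put $b\ominus a=\lceil b-a\rceil$. Thus, for $a,b,c\in S$, we have $a+c\ge b$ if and only if $c\ge b\ominus a$.

Call $K\colon S\to S$ \emph{admissible} if it is monotone and non-expansive, and satisfies $\frac12a(0)\le K(a)\le\frac32a(0)$ for all $a$. Define linear maps $\sigma,\tau$ on $\ell^\infty(\N)$ by
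\[
(\sigma a)(1)=(\tau a)(2)=-a(0),\qquad(\sigma a)(2i+1)=(\tau a)(2i+2)=a(i)-a(0)\quad(i\ge1),
\]
with all other coordinates equal to zero, and put
\[
K_1(a)=a,\quad K_2(a)=a(0),\quad K_3(a)=a(0)+\tfrac14\sigma a,\quad K_4(a)=a(0)+\tfrac14\tau a.
\]
These map $S$ into $S$, because $\frac14\le\epsilon_2\le\epsilon_1$ and $\frac14\epsilon_i\le\epsilon_{2i+2}\le\epsilon_{2i+1}$. Each coordinate of $K_3(a)$ and $K_4(a)$ is $a(0)$, $\frac34a(0)$, or $\frac34a(0)+\frac14a(i)$ for some $i$. So all four maps are admissible.

Let $K=K_5$ be any admissible map, and put $\kappa_j=16^{-j}K_j$ for $1\le j\le5$. For $a,b\in S$, admissibility gives
\begin{equation}\label{e:kappa}
\tfrac13\,16^{-j}a\le\kappa_j(a)\le3\cdot16^{-j}a,\qquad\kappa_j(a+b)\le\kappa_j(a)+\tfrac1{16}\|b\|\le\kappa_j(a)+b.
\end{equation}
In particular, $\frac13a\ge\kappa_1(a)\ge\dots\ge\kappa_5(a)$. Let
\[
X=\{(a,t)\in S\times S^5: t_1\ge\dots\ge t_5\},\qquad r(a,t)=\bigl(a,(\min(t_j,\kappa_j(a)))_j\bigr).
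\]
Then $r$ is a monotone non-expansive retraction of $X$ onto
\[
E_K=\{(a,t)\in X:t_j\le\kappa_j(a)\text{ for all }j\}.
\]
We define an algebra $\m E_K$ on this set. Its unit $1$ is the origin, and for $x=(a,t)$ and $y=(b,u)$ we put
\begin{align*}
x\meet y&=\max(x,y),& x\cdot y&=r\bigl(a+b,(\min(t_j+b,u_j+a))_j\bigr),\\
x\join y&=r(\min(x,y)),& x\to y&=\bigl(\max(b\ominus a,\max_j(u_j\ominus t_j)),(u_j\ominus a)_j\bigr).
\end{align*}

\begin{lemma}\label{l:E}
$\m E_K$ is an integral commutative residuated lattice with order $\preceq$. It satisfies every simple inequality of type \textup{(iii)}.
\end{lemma}

\begin{proof}
Since the $\kappa_j$ are monotone, $\meet$ and $\join$ are the lattice operations for $\preceq$, and the origin is the greatest element. It is a unit because $t_j\le\kappa_j(a)\le a$. By the second part of \eqref{e:kappa}, any bracketing of a product of elements $x_l=(a_l,t_l)$ gives
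\begin{equation}\label{e:prod}
x_1\cdots x_n=r\bigl(b,(\min_l(t_{l,j}+b-a_l))_j\bigr),\quad\text{where }b=a_1+\dots+a_n.
\end{equation}
So multiplication is commutative and associative.

Let $x=(a,t)$, $y=(b,u)$, and $z=(c,v)$ lie in $E_K$. If $a+c\ge b$, then $\kappa_j(a+c)\ge\kappa_j(b)\ge u_j$. Hence $xz\preceq y$ if and only if $a+c\ge b$, $t_j+c\ge u_j$, and $v_j+a\ge u_j$ for all $j$, that is, if and only if $z\preceq x\to y$. It remains to see that $x\to y\in E_K$. Its first component $d$ satisfies $\kappa_j(d)+a\ge\kappa_j(d+a)\ge\kappa_j(b)\ge u_j$, so $\kappa_j(d)\ge u_j\ominus a$, as required.

Now let \eqref{e:simple} have type (iii). Write its left-hand side as in \eqref{e:prod}, and let $(c,u)$ be the value of its right-hand side. For each $i\in\N$, the weights $a_l(i)$ show that $c(i)\le b(i)$. Hence $c\le b$ and $u_j\le\kappa_j(c)\le\kappa_j(b)$.

It remains to show, for all $i,j,l$, that $u_j(i)\le t_{l,j}(i)+\beta$, where $\beta=(b-a_l)(i)$. Give $x_l$ any weight $\beta'>\beta$, and give every other $x_h$ the weight $a_h(i)$. Some joinand has weight at most $\beta+\beta'<2\beta'$, so it contains $x_l$ at most once. If it contains $x_l$, its other variables have total weight at most $\beta$, and \eqref{e:prod} gives $u_j(i)\le t_{l,j}(i)+\beta$. If it does not, then $c(i)<2\beta'$, so $u_j(i)\le\frac13c(i)\le\beta'$. In both cases $u_j(i)\le t_{l,j}(i)+\beta'$, and we let $\beta'$ decrease to $\beta$.
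\end{proof}

For $a\in S$, write $[a]=(a,0,\dots,0)\in E_K$.

\begin{lemma}\label{l:terms}
Each of the following operations is given in $\m E_K$ by a term that does not depend on $K$.
\begin{enumerate}
\item The maps $(a,t)\mapsto[a]$ and $(a,t)\mapsto[t_l]$, for $1\le l\le5$.
\item The operations $+$, $\ominus$, $a\mapsto a/2$, and $K_1,\dots,K_5$, transported to $\{[a]:a\in S\}$.
\item The map $([a],[t_1],\dots,[t_5])\mapsto r(a,t)$, for $(a,t)\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x=(a,t)$. For $n\ge2$ we have $\kappa_j(na)\le(n-1)a$, so $x^n=(na,(\kappa_j(na))_j)$ by \eqref{e:prod}. Let $0\le l\le5$ and $n=4\cdot16^l$. By \eqref{e:kappa}, $\kappa_j(na)-a\ge\frac13a\ge t_j$ for $j\le l$, whereas $\kappa_j(na)\le a$ for $j>l$. The first component of $x\to x^n$ is at least $a$. Hence the term $\rho_l(x)=x\join(x\to x^n)$ satisfies
\[
\rho_l(x)=(a,t_1,\dots,t_l,0,\dots,0).
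\]
Now (i) follows from $\rho_0(x)=[a]$ and $\rho_{l-1}(x)\to\rho_l(x)=[t_l]$.

For (ii), we have $[a+b]=\rho_0([a]\cdot[b])$ and $[b\ominus a]=[a]\to[b]$. Applying (i) to $[a]^2$ gives $[\kappa_j(2a)]$. Since $\kappa_1(2a)=a/8$, repeated addition gives $[a/2]$. It then gives $[K_j(a)]$, because $K_j(a)=16^j\kappa_j(2\cdot\frac a2)$.

For (iii), direct computation gives $[a/2]^2\join([a]\cdot[b])=(a,(\min(b,\kappa_j(a)))_j)$. Since $t_1\ge\dots\ge t_5$, it follows that
\[
r(a,t)=\bigwedge_{l=1}^5\rho_l\bigl([a/2]^2\join([a]\cdot[t_l])\bigr).\qedhere
\]
\end{proof}

\subsection{Making Lipschitz functions term-definable}

Fix integers $q_n\ge1$ and reals $\lambda_n\ge1$, for $n\in\N$. Let $\mathcal Y$ be the set of sequences $g=(g_n)_{n\in\N}$ in which $g_n\colon X^{q_n}\to X$ is $\lambda_n$-Lipschitz and maps the origin to the origin. We give $\mathcal Y$ the topology of pointwise convergence in norm. By the Arzel\`a--Ascoli theorem, $\mathcal Y$ is a compact metrizable convex subset of a Hausdorff locally convex space, and convergence in each coordinate $g_n$ is uniform on bounded sets.

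\begin{prop}\label{p:code}
There are admissible maps $K_g$, for $g\in\mathcal Y$, and terms $\delta_n$, for $n\in\N$, such that:
\begin{enumerate}
\item the map $(g,v)\mapsto K_g(v)$ is continuous on $\mathcal Y\times S$;
\item for every $g\in\mathcal Y$, we have $\delta_n(\bar y)=r(g_n(\bar y))$ for all $q_n$-tuples $\bar y$ in $\m E_{K_g}$.
\end{enumerate}
\end{prop}

\begin{proof}
Each $g_n$ has six $S$-valued components. List all of these in a fixed order as $f_0,f_1,\dots$. The argument of $f_n$ is a tuple $\bar a=(a_1,\dots,a_{k_n})$ of elements of $S$, ranging over a power of $X$. Choose negative powers $\eta_n$ of $2$, independently of $g$, such that $\eta_nf_n$ is $2^{-n-2}$-Lipschitz.

We first encode the tuples $\bar a$ by single sequences. The range of $\sigma$ is supported on the odd numbers. On sequences vanishing at $0$, the map $\tau$ just moves coordinate $i$ to $2i+2$. Hence the linear maps $J_m=\tau^m\sigma$ have ranges with pairwise disjoint supports, none containing $0$, and $\|J_ma\|=\|\sigma a\|\ge\frac12\|a\|$. Moreover, $|(J_ma)(i)|\le4^{m+1}\epsilon_i\,a(0)$ for $a\in S$. Choose pairwise distinct indices $m(n,l)$ and $m'(n,l)$, and put
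\[
p_n(\bar a)=\sum_{l=1}^{k_n}\bigl(J_{m(n,l)}-J_{m'(n,l)}\bigr)a_l.
\]
Then $\|p_n(\bar a)-p_n(\bar b)\|\ge\frac12\|\bar a-\bar b\|$, and so $\|\eta_nf_n(\bar a)\|\le2^{-n-1}\|p_n(\bar a)\|$. Further, for all $n,n',\bar a,\bar b$,
\begin{equation}\label{e:sep}
\eta_{n'}f_{n'}(\bar a)-\eta_nf_n(\bar b)\le\|p_{n'}(\bar a)-p_n(\bar b)\|=\sup_i\,(p_{n'}(\bar a)-p_n(\bar b))(i).
\end{equation}
For $n=n'$ the inequality follows from the Lipschitz bound. For $n\ne n'$ it follows from $f_n\ge0$ and the disjointness of supports. The equality holds because each value of $p_{n'}(\bar a)-p_n(\bar b)$ occurs with both signs.

Adapting McShane's extension formula \cite{McS34}, we put $K_g(v)=\lceil H_g(v)\rceil$, where $H_g(v)$ is the coordinatewise supremum
\[
H_g(v)=\sup_{n,\bar a}\Bigl(\eta_nf_n(\bar a)+\inf_i\,(v-p_n(\bar a))(i)\Bigr).
\]
The expression indexed by $(n,\bar a)$ is monotone and non-expansive in $v$, and is at most $\|v\|-\frac12\|p_n(\bar a)\|$. When $\bar a$ is the origin it equals $\inf_iv(i)$. Hence $\frac12v(0)\le H_g(v)\le\frac32v(0)$, and $K_g$ is admissible.

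The same bound shows that only indices with $\|p_n(\bar a)\|\le2\|v\|$ contribute to the supremum. For these, $\|\bar a\|\le4\|v\|$ and $\|\eta_nf_n(\bar a)\|\le2^{-n}\|v\|$. Since convergence in $\mathcal Y$ is uniform on bounded sets for each $n$, the value $K_g(v)$ is continuous in $g$. It is non-expansive in $v$, so (i) follows.

For (ii), fix $n$ and put $s(\bar b)=N_n\sum_lK_2(b_l)$, where the integer $N_n$ is so large that $v(\bar b)=s(\bar b)+p_n(\bar b)$ lies in $S$ for all $\bar b$. By \eqref{e:sep}, every expression in the supremum defining $H_g(v(\bar b))$ is at most $s(\bar b)+\eta_nf_n(\bar b)$. The expression indexed by $(n,\bar b)$ equals this element of $S$. Therefore
\[
f_n(\bar b)=\eta_n^{-1}\bigl(K_g(v(\bar b))\ominus s(\bar b)\bigr).
\]
The maps $K_2,K_3,K_4$ are linear, $\sigma=4(K_3-K_2)$, and $\tau=4(K_4-K_2)$. Expanding, we can write $v(\bar b)=v^+-v^-$, where $v^+$ and $v^-$ are sums of composites of $K_2,K_3,K_4$ applied to the $b_l$. As $v(\bar b)\in S$, it equals $v^+\ominus v^-$. Thus $f_n$ is a composite, independent of $g$, of the operations in Lemma~\ref{l:terms}(ii). Combining these composites with parts (i) and (iii) of that lemma gives the required terms.
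\end{proof}

\subsection{Interpolants as fixed points}

Enumerate all pairs of $0$-free terms as $\phi_n(\bar x,\bar y)$, $\psi_n(\bar y,\bar z)$, for $n\ge1$. Here the tuples are part of the data, and $\bar y$ has length $q_n\ge1$. For the \CIP\ it is enough to treat these pairs, since we may add a dummy variable to $\bar y$ and afterwards replace it by $1$.

The basic operations of $\m E_K$ are $2$-Lipschitz, and $\meet,\join$ are non-expansive. So we may choose $\lambda_n\ge1$ such that $\phi_n$ and $\psi_n$ are $\lambda_n$-Lipschitz in every $\m E_K$. Put $q_0=\lambda_0=1$. We apply Proposition~\ref{p:code} to these data and abbreviate $\m E_{K_g}$ by $\m E_g$.

\begin{prop}\label{p:fix}
For each real $\mu\in(0,1)$ there is $g\in\mathcal Y$ such that $g_0(a,t)=[\mu a]$ for all $(a,t)\in X$, and $\vr(\m E_g)$ has the \CIP.
\end{prop}

\begin{proof}
For each $n\ge1$, choose sequences $\bar x_1,\bar x_2,\dots$ and $\bar z_1,\bar z_2,\dots$ that are dense in the appropriate powers of $X$ and begin at the origin. For $g\in\mathcal Y$, $m\ge1$, and $\bar y\in X^{q_n}$, put
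\[
\Phi^g_{n,m}(\bar y)=\bigvee_{i\le m}\phi_n(r\bar x_i,r\bar y),\qquad\Psi^g_{n,m}(\bar y)=\bigwedge_{i\le m}\psi_n(r\bar y,r\bar z_i),
\]
where $r$ and the operations are those of $\m E_g$. For $M\ge1$, define $T_M(g)$ by
\[
T_M(g)_0(a,t)=[\mu a],\qquad T_M(g)_n=\bigvee_{m\le M}\bigl(\Phi^g_{n,m}\meet\Psi^g_{n,m}\bigr)\quad(n\ge1).
\]
Since $r,\meet,\join$ are non-expansive, $T_M(g)_n$ is $\lambda_n$-Lipschitz. At the origin, the joinand with $m=1$ is $\phi_n(1,\dots,1)\meet\psi_n(1,\dots,1)=1$, so the origin is mapped to the origin. Thus $T_M$ maps $\mathcal Y$ into itself, and it is continuous by Proposition~\ref{p:code}(i). By the Schauder--Tychonoff theorem, every continuous self-map of a non-empty compact convex subset of a Hausdorff locally convex space has a fixed point. Let $g^M$ be a fixed point of $T_M$.

With respect to $\preceq$, the functions $\Phi^g_{n,m}$ increase with $m$ and the functions $\Psi^g_{n,m}$ decrease. So the joinand with index $m'$ is below $\Phi^g_{n,m}$ if $m'\le m$, and below $\Psi^g_{n,m}$ if $m'\ge m$. Consequently, for $g=g^M$ and all $m\le M$, $n\ge1$, and $\bar y$,
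\begin{equation}\label{e:between}
\Phi^g_{n,m}(\bar y)\meet\Psi^g_{n,m}(\bar y)\preceq g_n(\bar y)\preceq\Phi^g_{n,m}(\bar y)\join\Psi^g_{n,m}(\bar y).
\end{equation}
For fixed $m,n,\bar y$, this is a closed condition on $g$. Let $g$ be the limit of a convergent subsequence of $(g^M)_{M\geq 1}$. Then $g_0(a,t)=[\mu a]$, and $g$ satisfies \eqref{e:between} for all $m,n,\bar y$.

Suppose that $\phi_n\preceq\psi_n$ holds in $\m E_g$. Then $\Phi^g_{n,m}\preceq\Psi^g_{n,m}$, and \eqref{e:between} becomes $\Phi^g_{n,m}\preceq g_n\preceq\Psi^g_{n,m}$. Applying $r$ and using Proposition~\ref{p:code}(ii), we obtain
\[
\phi_n(r\bar x_i,\bar y)\preceq\delta_n(\bar y)\preceq\psi_n(\bar y,r\bar z_i)
\]
for all $i$ and all $\bar y$ in $\m E_g$. The tuples $r\bar x_i$ and $r\bar z_i$ are dense in the respective powers of $E_g$, and term operations are continuous. Hence $\phi_n\preceq\delta_n\preceq\psi_n$ holds in $\m E_g$.
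\end{proof}

\begin{thm}\label{t:free}
Continuum-many integral subvarieties of $\RL$ have the \CIP\ and satisfy every simple inequality of type \textup{(iii)}.
\end{thm}

\begin{proof}
For $\mu\in(0,1)$, let $\V_\mu=\vr(\m E_g)$ be given by Proposition~\ref{p:fix}. By Lemma~\ref{l:E}, it remains only to distinguish these varieties. For $x=(a,t)$ and $m,n\geq1$, we have $\rho_0(\delta_0(x)^n)=[n\mu a]$ and $\rho_0(x^m)=[ma]$. So $\V_\mu$ satisfies $\rho_0(\delta_0(x)^n)\preceq\rho_0(x^m)$ if and only if $\mu\ge m/n$. These terms do not depend on $\mu$, so $\V_\mu$ determines $\mu$.
\end{proof}

\begin{remark}
Distinct varieties $\V_\mu$ even intersect trivially. If $n\mu\le m<m+1\le n\mu'$, then $\V_\mu\cap\V_{\mu'}$ satisfies $\rho_0(x^m)\preceq\rho_0(x^{m+1})$. Every $\m E_K$ satisfies $\rho_0(x^m)\to\rho_0(x^{m+1})\approx\rho_0(x)$ and $\rho_0(x)^2\approx x^2$, so the intersection satisfies $x^2\approx1$ and is trivial. It follows that there are continuum-many minimal varieties of integral commutative residuated lattices. By a result of Hor\v{c}\'ik \cite{Hor12}, only two of them are semilinear.
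\end{remark}

\section{The number of extensions with interpolation}

The preceding constructions now combine to give our main result.

\begin{thm}\label{t:main}
Let $\V$ be a non-trivial structural subvariety of $\RL$ or $\RL_0$.
\begin{enumerate}
\item If $\V$ is integral and idempotent, then its subvarieties with the \CIP\ are exactly those with the amalgamation property. There are four if $\V\subseteq\RL$ and eight if $\V\subseteq\RL_0$.
\item If $\V\subseteq\RL$ is integral and potent but not idempotent, then exactly four of its subvarieties have the \CIP, and continuum-many have the amalgamation property.
\item In every other case, continuum-many subvarieties of $\V$ have the \CIP, and hence the amalgamation property.
\end{enumerate}
Thus, for every consistent extension of $\fleo$ or $\rle$ by simple structural rules, the numbers of axiomatic extensions with the \CIP\ and with the \DIP\ are those in Figure~\ref{fig:count}.
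\end{thm}

\begin{proof}
Axiomatize $\V$ by simple inequalities. These hold in all Brouwerian algebras and all Heyting algebras, so (i) is Theorem~\ref{t:mak}.

The first claim of (ii) follows from Theorem~\ref{t:mak} and Proposition~\ref{p:potent}. For the second, Lemma~\ref{l:shape}(ii) shows that $\V$ contains the varieties of Proposition~\ref{p:N}.

For (iii), we use the three parts of Lemma~\ref{l:shape} in turn. If $\V$ is not integral, it contains the varieties of Theorem~\ref{t:contr}. If $\V\subseteq\RL_0$ is integral and not idempotent, it contains the varieties of Theorem~\ref{t:weak}, by Lemma~\ref{l:A}(iv). If $\V\subseteq\RL$ is integral and not potent, it contains the varieties of Theorem~\ref{t:free}.
\end{proof}

\begin{remark}
Extensions of $\fleo$ are also extensions of $\fle$, where $0$ is arbitrary. So every consistent extension of $\fle$ by simple structural rules has continuum-many axiomatic extensions with the \CIP, unless it derives both left weakening and contraction. The excluded case is Johansson's minimal logic, which our arguments do not address.
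\end{remark}

\section{Undecidability of the interpolation properties}

Finally, we turn from counting the extensions with interpolation to recognizing them. We use the theorem of Hutchinson and Lipshitz that no algorithm decides whether a lattice quasi-equation holds in all modular lattices \cite{Hut73,Lip74}. To apply it, we place a lattice inside an $\flew$-algebra so that prescribed elements are definable from every element other than $0$ and $1$. Constructions in which such an element generates a prescribed algebra are familiar from the study of minimal and almost minimal varieties; see \cite{KKU06,Hor12}.

Let $\m L$ be a lattice with bounds $\bot,\top$, let $\bar d=(d_1,\dots,d_m)$ be a tuple in $L\setminus\{\bot\}$ with $m\ge2$, and put $N=2m+1$. Let $\m M(\m L,\bar d)$ be the lattice
\[
0<L<c_N<\dots<c_1<1
\]
with the commutative multiplication that has unit $1$ and satisfies, for $i\le j$,
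\[
c_ic_j=\begin{cases}
c_N&\text{if }i+j=2,\\
\top&\text{if }2<i+j<N,\\
d_i&\text{if }i+j=N,\\
\bot&\text{if }i+j=N+1.
\end{cases}
\]
All other products of elements different from $1$ are $0$. Define unary terms by
\[
\gamma_1(x)=x\join\neg x\join\neg\bigl((x\join\neg x)^2\bigr),\qquad\gamma_{i+1}=\neg(\gamma_i\to\gamma_1^3),\qquad\zeta_i=\gamma_i\cdot\gamma_{N-i}.
\]

\begin{lemma}\label{l:M}
$\m M(\m L,\bar d)$ is a simple $\flew$-algebra in which $x^4=0$ for all $x\ne1$. For all $x\notin\{0,1\}$ and $1\le i\le m$, we have $\zeta_i(x)=d_i$.
\end{lemma}

\begin{proof}
Multiplication is monotone. For $x,y,z\ne1$, the product $(xy)z$ is $\bot$ if $x=y=z=c_1$ and is $0$ otherwise. This gives associativity, and $x^4=0$ for $x\neq1$. If $x\ne1$, the set $\{y:xy\le z\}$ contains $\top$, and the elements above $\top$ form a finite chain. So residuals exist. Every non-trivial filter contains $0$, so the algebra is simple.

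We have $\neg x=c_1$ for $x\in L$, $\neg c_1=\top$, and $\neg c_i=c_{N+2-i}$ for $i\ge2$. Let $x\notin\{0,1\}$. Since $N$ is odd, $x\join\neg x=c_j$ for some $j$ with $2j\le N+1$. Either $j=1$ and $\neg(c_j^2)=c_2$, or $c_j^2\in L$ and $\neg(c_j^2)=c_1$. In both cases $\gamma_1(x)=c_1$. Finally, $c_1^3=\bot$ and $c_i\to\bot=c_{N+1-i}$ for $i<N$. By induction, $\gamma_i(x)=c_i$ for all $i\le N$, and so $\zeta_i(x)=d_i$.
\end{proof}

\begin{thm}\label{t:undec}
No algorithm decides, given a finite set of axioms, whether the corresponding extension of $\flew$ has the \CIP. The same holds for the \DIP, and both statements hold for the $0$-free fragment of $\flew$.
\end{thm}

\begin{proof}
Let $\mathsf U$ be the variety of $\flew$-algebras satisfying $x\join\neg(x^4)\approx1$. In a subdirectly irreducible integral commutative residuated lattice, $1$ is join-irreducible (see \cite{GJKO07}). So in a subdirectly irreducible member of $\mathsf U$ we have $x^4=0$ for all $x\ne1$. There the term $((x\to y)\meet(y\to x))^4$ takes the value $1$ if $x=y$ and $0$ otherwise. Hence any universal sentence can be effectively converted into an equation that is equivalent to it in these algebras.

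Given a lattice quasi-equation $\xi(y_1,\dots,y_k)$ with $k\geq1$, put $m=k+1$. By the previous paragraph, we can compute a finite axiomatization of a variety $\V_\xi\subseteq\mathsf U$ whose subdirectly irreducible members are exactly those of $\mathsf U$ in which:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the lattice reduct is modular;
\item for all $x\notin\{0,1\}$, the tuple $(\zeta_1(x),\dots,\zeta_k(x))$ falsifies $\xi$;
\item for all $x,x'\notin\{0,1\}$, we have $\zeta_m(x)=\zeta_1(x)$ if and only if $\zeta_m(x')=\zeta_1(x')$.
\end{enumerate}
If $\xi$ holds in all modular lattices, then (a) and (b) leave only the two-element algebra. So $\V_\xi$ is the variety of Boolean algebras, which has the \CIP.

Otherwise, take a modular lattice with elements $d_1,\dots,d_k$ falsifying $\xi$, and form $\m L$ by adjoining new bounds. The choices $d_m=d_1$ and $d_m=\top$ give two algebras $\m M(\m L,\bar d)$. Their lattice reducts are modular, so both lie in $\V_\xi$ by Lemma~\ref{l:M}. Suppose that they have an amalgam in $\V_\xi$ over $\{0,1\}$, and take a subdirectly irreducible quotient of it that separates $0$ from $1$. Both algebras are simple, so both embed into this quotient, contradicting (c). Hence $\V_\xi$ lacks the amalgamation property.

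Thus each of the \CIP\ and the \DIP\ holds for the logic of $\V_\xi$ if and only if $\xi$ holds in all modular lattices, and the latter is undecidable.

For the $0$-free fragment, write the axioms of $\V_\xi$ relative to integral commutative residuated lattices, including $0\to x\approx1$, in the form $\chi\approx1$. Replace each by $w\join\chi'\approx1$, where $w$ is a new variable and $\chi'$ results from substituting $w^4$ for $0$ in $\chi$. In a subdirectly irreducible model of the new axioms, $w^4$ is the least element for every $w\ne1$. So these models are exactly the $0$-free reducts of the subdirectly irreducible members of $\V_\xi$, and embeddings between them preserve $0$. The same argument now applies, since the $0$-free fragment of classical logic has the \CIP.
\end{proof}

\begin{remark}
Since $\flew$ is a finite axiomatic extension of $\fle$, both properties are also undecidable over $\fle$. The proof shows in addition that it is undecidable whether a finite set of formulas axiomatizes classical logic over $\flew$.
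\end{remark}

\end{document}
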